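\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,float,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{restate}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}

\title{Two-Message and Large-System Capacity of Coded PIR with Collusion: Twisting and Layering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the capacity of private information retrieval (PIR) when $M$ messages are stored on $N$ servers with an $(N,K)$-MDS code and any $T$ servers may collude.

For two messages, we prove that the capacity lies between $N/(N+\lceil r\rceil)$ and $N/(N+r)$, where $r=K+T-1-K(T-1)/N$. This determines it exactly whenever $N$ divides $K(T-1)$, and to within $1/N$ always. For any number of messages, we prove that the capacity equals $\frac12(\gamma+\sqrt{\gamma^2+4\kappa\tau/M})$ up to an additive $O(1/N+1/M)$, uniformly in all parameters. Here $\kappa=K/N$, $\tau=(T-1)/N$ and $\gamma=1-\kappa-\tau$. In particular, the capacity can exceed the rate of refined and lifted schemes by an unbounded factor.

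The schemes come from an operation on queries that we call twisting. The upper bounds come from an entropic decomposition of the stored data that we call layering. They hold for every MDS code and every scheme, linear or not.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{user} wishes to read one of $M$ messages from a distributed storage system without disclosing which one. Each message is spread over $N$ servers by an $(N,K)$ maximum distance separable (MDS) code, and up to $T$ servers may pool the queries they receive. This is private information retrieval (PIR) \cite{chor} from coded and colluding servers. The rate of a scheme is the size of a message divided by the size of the download, and the capacity $C$ is the best possible rate.

Coding alone and collusion alone are both well understood. Their combination is not: for $K,T\geq2$ and finite $M$, the capacity is known only in a few boundary cases. We determine it exactly for two messages on a three-parameter family, and asymptotically for large systems. \mbox{}\\

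\noindent{\em Related work:} If $K=1$ or $T=1$, the capacity is
\begin{equation}\label{eq:lift}
R_{\mathrm{lift}}=\frac{(N-K-T+1)N^{M-1}}{N^M-(K+T-1)^M},
\end{equation}
by \cite{sj1,sj2,bu}. Schemes for $K,T\geq 2$ were given in \cite{taj,fghk,zg1}. The star product scheme of Freij-Hollanti et al. \cite{fghk} has rate $(N-K-T+1)/N$, and its authors conjectured that \eqref{eq:lift} is the capacity whenever $K+T\leq N$. D'Oliveira and El Rouayheb \cite{oneshot} viewed it as a one-shot scheme whose noise has dimension $K+T-1$, and introduced refinement and lifting to reach the rate \eqref{eq:lift}. Holzbaur et al. \cite{holz} showed that linear schemes of full support-rank cannot do better. See \cite{sz} for an extension to faulty servers.

Sun and Jafar \cite{sj3} disproved the conjecture with a scheme of rate $3/5$ for $(N,K,T,M)=(4,2,2,2)$, where they also proved $C\leq 8/13$. They found the two-message capacity for $K=N-1$ and for $(N,K,T)=(4,2,3)$. Recently, Sun, Tao, Xu and Zhang \cite{stxz} extended the counterexample. For $M=T=2$ and Reed--Solomon storage they achieve $(N^2-N)/(N^2+KN-2K)$, and they show that this is optimal among linear schemes when $K=2$. They also give a scheme with vanishing error for $T\geq3$. No general formula has replaced \eqref{eq:lift}, even for two messages. \mbox{}\\

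\noindent{\em Twisted Queries:} The following example shows where the noise dimension $K+T-1$ can be reduced.

\begin{example}[Three Vectors in a Plane]\label{ex:intro}
Let $N=6$ and $K=T=3$. A message is a pair $f$ of polynomials of degree at most $2$, and server $i$ stores $f(x_i)\in\F_q^2$. The star product scheme sends server $i$ the noise vector $U(x_i)\in\F_q^2$, where $U$ is random of degree at most $2$, so that any three queries are uniform. The responses $\langle U(x_i),f(x_i)\rangle$ lie on a polynomial of degree at most $4$. They fill five of the six dimensions.

Now let $U$ have degree at most $1$, and send $\Lambda_iU(x_i)$, where the $\Lambda_i$ are independent random scalars. Three values of $U$ satisfy a linear relation with fixed coefficients. But any three vectors in a plane satisfy some relation, and the scalars make its coefficients random. So three servers still see nearly uniform vectors. The user can divide by the $\Lambda_i$, and the noise now fills only four dimensions. For two messages this raises the rate from $6/11$ to $3/5$, which we show is the capacity.
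\end{example}

\noindent{\em Contributions:} Throughout, we write
\[ t=T-1,\quad \kappa=\frac KN,\quad \tau=\frac tN,\quad \gamma=1-\kappa-\tau . \]
For two messages, \eqref{eq:lift} reads $N/(N+K+T-1)$. Our first result identifies the term that is missing from it.

\begin{theorem}[Two Messages]\label{teo:two}
Let $M=2$, $1\leq K,T\leq N$, and
\begin{equation}\label{eq:r}
r=K+T-1-\frac{K(T-1)}{N}.
\end{equation}
Then
\[ \frac{N}{N+\lceil r\rceil}\leq C\leq\frac{N}{N+r}. \]
In particular, if $N$ divides $K(T-1)$, then
\[ C=\frac{1}{1+\kappa+\tau-\kappa\tau}. \]
\end{theorem}

For example, this settles every code of rate $1/2$ with odd $T$. For all parameters, the two bounds differ by less than $1/N$. Our second result covers any number of messages.

\begin{theorem}[Any Number of Messages]\label{teo:many}
Let $M\geq2$, $1\leq K,T\leq N$, and
\[ \rho(y)=\frac{y+\sqrt{y^2+4\kappa\tau/M}}{2}. \]
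Then
\[ \rho\Big(\gamma-\frac1N\Big)\leq C\leq\rho\Big(\gamma+\frac{\kappa+\tau}{M}\Big). \]
In particular, $|C-\rho(\gamma)|\leq\max\{1/N,\,2/M\}$.
\end{theorem}

When $K+T=N$, this gives $C\geq\sqrt{\kappa\tau/M}$, whereas $R_{\mathrm{lift}}\leq 1/N+1/M$. The conjectured formula can therefore be wrong by a factor of order $\sqrt N$. Table~\ref{tab:rates} gives some values.

\begin{table}[H]
\centering
\begin{tabular}{l c c c}
$(N,K,T,M)$ & $R_{\mathrm{lift}}$ & Achieved & Upper bound\\ \toprule
$(6,3,3,2)$ & $6/11$ & $3/5$ & $3/5$\\
$(12,4,4,2)$ & $12/19$ & $2/3$ & $2/3$\\
$(100,50,41,2)$ & $10/19$ & $10/17$ & $10/17$\\
$(100,50,41,21)$ & $0.112$ & $0.160$ & $0.193$\\
$(1000,500,500,1000)$ & $0.0016$ & $0.0160$ & $0.0169$\\ \bottomrule
\end{tabular}
\caption{The rate \eqref{eq:lift}, the rates of Propositions \ref{pro:oneshot} and \ref{pro:refined}, and the upper bounds of Theorems \ref{teo:two} and \ref{teo:many}.}
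\label{tab:rates}
\end{table}

Theorem~\ref{teo:two} extends to a user who wants at least half of the messages.

\begin{theorem}[Several Messages at Once]\label{teo:multi}
Let $M/2\leq P<M$ and let $r$ be as in \eqref{eq:r}. The capacity $C_P$ of retrieving $P$ out of $M$ messages satisfies
\[ \frac{PN}{PN+(M-P)\lceil r\rceil}\leq C_P\leq\frac{PN}{PN+(M-P)r}. \]
\end{theorem}

All three lower bounds are attained by linear schemes on any generalized Reed--Solomon code. The schemes are perfectly private. They have zero error if $K+T\leq N$ and vanishing error otherwise. We do not determine the exact capacity in general when $N\nmid K(T-1)$, or for a single desired message out of $M\geq3$.

\section{Setting}\label{sec:setting}

The messages $W^1,\ldots,W^M$ are independent and uniform in $\F_q^L$. Server $i$ holds a share $W_i^m\in\F_q^{L/K}$ of each message $W^m$. The share is a function of $W^m$, and any $K$ shares determine $W^m$. The code need not be linear. We write $D_i=(W_i^1,\ldots,W_i^M)$ for the data on server $i$.

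\begin{definition}
A \emph{PIR scheme} specifies, for each desired index $\theta\in[M]$, a distribution of queries $Q=(Q_1,\ldots,Q_N)$ on a finite set, independent of the messages. Server $i$ returns a string $A_i$ over $\F_q$ which is a function of $(Q_i,D_i)$, and whose length is determined by $Q_i$. We require:
\begin{enumerate}
\item $T$-Privacy: for every set $S$ of $T$ servers, the distribution of $Q_S=(Q_i)_{i\in S}$ does not depend on $\theta$.
\item Correctness: for every $\theta$, the user recovers $W^\theta$ from $Q$ and $A=(A_1,\ldots,A_N)$, except with probability at most $P_e$.
\end{enumerate}
\end{definition}

Randomness that is known to all parties can be made part of the queries. By privacy, the expected total length of the answers does not depend on $\theta$. We call it the download.

\begin{definition}
The \emph{rate} of a scheme is $L$ divided by its download. The \emph{capacity} $C$ is the supremum of the limiting rates of sequences of schemes with $P_e\to0$, over all $q$, $L$ and storage codes.
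\end{definition}

We measure entropy in units of $L/K$ symbols. Thus $H(W^m)=K$ and $H(W_i^m)\leq1$, and a scheme of rate $R$ has download $K/R$. By Fano's inequality, when $\theta$ is desired,
\begin{equation}\label{eq:fano}
H(W^\theta\mid A,Q)\leq\varepsilon,
\end{equation}
where $\varepsilon\to0$ as $P_e\to0$. We also use Han's inequality \cite{ct}: under any fixed conditioning, the average of $H(A_S)$ over all sets $S$ of size $s$ is at least $(s/N)H(A)$.

\section{Twisted One-Shot Schemes}\label{sec:schemes}

In this section we prove the lower bounds. Fix distinct points $x_1,\ldots,x_N\in\F_q$ and let $L=K\ell$. Message $m$ is a vector $f^m\in\F_q[x]^\ell$ of polynomials of degree less than $K$, and $W_i^m=f^m(x_i)$. A query is a matrix, and the answer is its product with $D_i$.

We will let $q\to\infty$ with all dimensions fixed, and $O(1/q)$ refers to this limit. This is no restriction on the code. A server can remove the column multiplier of a generalized Reed--Solomon code, and can group its symbols into elements of an extension field.

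\subsection{The Twisting Lemma}

We often use the following consequence of the Schwartz--Zippel lemma. Suppose the entries of a matrix are polynomials of bounded degree in some variables, and the matrix is injective for one value of the variables. Then it is injective for a uniformly random value with probability $1-O(1/q)$. The one value will come from the cyclic arrangement familiar from \cite{taj,fghk}.

\begin{lemma}\label{lem:deal}
Let $x_1,\ldots,x_n$ be distinct. Let $k_1,\ldots,k_s\leq n$ be non-negative integers with $\sum_jk_j\leq ng$. There are $g\times s$ matrices $E_1,\ldots,E_n$ such that $f\mapsto(E_if(x_i))_{i}$ is injective on the vectors $f\in\F_q[x]^s$ with $\deg f_j<k_j$ for all $j$.
\end{lemma}
\begin{proof}
List $k_1$ copies of $1$, then $k_2$ copies of $2$, and so on. Deal the list cyclically to the $n$ points. Each point receives at most $g$ items, and the copies of $j$ go to $k_j$ distinct points. Let $E_i$ select the coordinates dealt to $x_i$, padded with zero rows.
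\end{proof}

\begin{definition}[Twisted Queries]
Let $u,v\geq1$ and $0\leq b\leq t$ be integers. Choose $U(x)$ uniformly among the $u\times v$ polynomial matrices of degree at most $t-b$. Choose $u\times u$ matrices $\Lambda_1,\ldots,\Lambda_N$ uniformly and independently. The \emph{$(u,v,b)$-twisted queries} are
\[ Z_i=\Lambda_iU(x_i),\qquad i\in[N]. \]
\end{definition}

Example~\ref{ex:intro} uses $(u,v,b)=(1,2,1)$. The next lemma is a finite-field form of the classical parameter count for rational curves through general points of a Grassmannian.

\begin{lemma}[The Twisting Lemma]\label{lem:twist}
If $bv\leq tu$, then any $T$ of the twisted queries are within total variation distance $O(1/q)$ of independent uniform matrices.
\end{lemma}
\begin{proof}
Fix a set $S$ of $T$ servers and $u\times v$ matrices $z=(z_i)_{i\in S}$. Put $c_i=\prod_{j\in S\setminus\{i\}}(x_i-x_j)^{-1}$. For row vectors $y_i\in\F_q^u$, the vectors $y_iz_i$ are the values of a polynomial of degree at most $t-b$ if and only if
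\begin{equation}\label{eq:checks}
\sum_{i\in S}c_ix_i^s\,y_iz_i=0,\qquad 0\leq s<b .
\end{equation}
These are $bv$ linear equations in $Tu$ unknowns.

Call $z$ good if, for every $i_0\in S$, the equations still have rank $bv$ when $y_{i_0}$ is set to zero. By transposition, this says that $f\mapsto(z_if(x_i))_{i\neq i_0}$ is injective on the vectors $f\in\F_q[x]^v$ of degree less than $b$. Since $b\leq t$ and $bv\leq tu$, Lemma~\ref{lem:deal} gives a $z$ with this property for each $i_0$. Hence a uniform $z$ is good with probability $1-O(1/q)$.

Let $z$ be good. The solution space of \eqref{eq:checks} has dimension $Tu-bv$ and projects onto each $y_i$. Take $u$ independent uniform solutions and stack them into $u\times u$ matrices $Y_i$, $i\in S$. Each $Y_i$ is uniform, so all are invertible with probability $1-O(1/q)$. Each invertible choice gives a different outcome with $Z_S=z$, namely $\Lambda_i=Y_i^{-1}$ and $U(x_i)=Y_iz_i$. Every outcome of $(U,\Lambda_S)$ has probability $q^{-(T-b)uv-Tu^2}$. Therefore
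\begin{align*}
\Pr[Z_S=z]&\geq(1-O(1/q))\,q^{u(Tu-bv)-(T-b)uv-Tu^2}\\
&=(1-O(1/q))\,q^{-Tuv}.
\end{align*}
Summing over the good $z$ proves the lemma.
\end{proof}

\subsection{From Approximate to Perfect Privacy}

Twisting gives privacy up to $O(1/q)$. We remove this error with a correction in the spirit of \cite{agm,bw}. Its cost must not depend on the size of the query alphabet.

\begin{lemma}\label{lem:round}
Let $\mu_1,\ldots,\mu_M$ be distributions on $N$-tuples whose marginals on any $T$ coordinates are pairwise within total variation distance $\eta$. Let $*$ be a new symbol. There are distributions $(1-p)\mu_\theta+p\nu_\theta$ whose marginals on any $T$ coordinates do not depend on $\theta$. Here $p\leq2M3^N\eta$, and $\nu_\theta$ is supported on tuples with at least $N-T$ entries equal to $*$.
\end{lemma}
\begin{proof}
Let $\Pi_i$ be the operator on signed measures that replaces entry $i$ by $*$. Expanding the product of the $(1-\Pi_i)+\Pi_i$ gives
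\[ \sigma=\sum_{B\subseteq[N]}\ \prod_{i\in B}(1-\Pi_i)\prod_{i\notin B}\Pi_i\,\sigma . \]
Take $\sigma=\mu_\theta-\mu_1$, and let $\omega_\theta$ be the sum of the terms with $|B|\leq T$. The term $B$ has zero marginal on any set that does not contain $B$. So $\omega_\theta$ has the same $T$-marginals as $\mu_\theta-\mu_1$. A retained term has $\ell_1$ norm at most $2^{|B|}\cdot2\eta$, so $\|\omega_\theta\|_1\leq2\cdot3^N\eta$. Every tuple in the support of $\omega_\theta$ has at least $N-T$ entries $*$.

Split $\omega_\theta=\omega_\theta^+-\omega_\theta^-$ into its positive and negative parts. The non-negative measure
\[ \mu_\theta+\omega_\theta^-+\sum_{\theta'\neq\theta}\omega_{\theta'}^+ \]
has the same $T$-marginals, and thus the same mass, as $\mu_1+\sum_{\theta'}\omega^+_{\theta'}$. Normalize it.
\end{proof}

\begin{remark}\label{rem:round}
Suppose that a scheme with answers of fixed length has $T$-marginals that agree up to $O(1/q)$, and that its queries allow decoding with probability $1-O(1/q)$. Condition each query distribution on decodability and apply Lemma~\ref{lem:round}, where $*$ asks a server for all of its data. The new scheme is perfectly private, and its download is larger by a factor of at most $1+O(1/q)$. Its error probability is $O(1/q)$. If $K+T\leq N$ the error probability is zero, because $N-T$ servers then hold every message.
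\end{remark}

\subsection{Any Number of Messages}

As in a one-shot scheme \cite{oneshot}, the answers below are a desired signal plus noise from a fixed code. Twisting lowers the dimension of that code by $b$.

\begin{proposition}\label{pro:oneshot}
For every integer $0\leq b\leq t$ with $\gamma+b/N>0$,
\[ C\geq\min\Big\{\gamma+\frac bN,\ \frac{N\kappa\tau}{b(M-1)}\Big\}, \]
where the second term is omitted if $b=0$.
\end{proposition}
\begin{proof}
Choose positive integers $\ell$ and $g$, with $g/\ell$ as small as possible, such that
\begin{equation}\label{eq:conditions}
b(M-1)\ell\leq tg,\qquad K\ell+(K+t-b)g\leq Ng .
\end{equation}
The rate $K\ell/(Ng)$ is then the stated minimum.

Server $i$ receives a $g\times M\ell$ matrix. The $\ell$ columns that belong to message $\theta$ form an independent uniform matrix $\Theta_i$. The other columns form $Z_i$, where the $Z_i$ are $(g,(M-1)\ell,b)$-twisted queries. By Lemma~\ref{lem:twist}, any $T$ queries are within $O(1/q)$ of uniform, whatever $\theta$ is.

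The answers are
\[ A_i=\Theta_if^\theta(x_i)+\Lambda_ih(x_i),\qquad h=U\cdot(f^m)_{m\neq\theta}, \]
and $h\in\F_q[x]^g$ has degree less than $K+t-b<N$. By Lemma~\ref{lem:deal} and \eqref{eq:conditions}, the map $(f^\theta,h)\mapsto A$ is injective for some choice of the matrices $(\Theta_i\ \Lambda_i)$. So it is injective with probability $1-O(1/q)$, and Remark~\ref{rem:round} applies.
\end{proof}

\begin{example}
For $(N,K,T,M)=(6,3,3,4)$, take $b=1$, $\ell=2$ and $g=3$. The rate is $1/3$, while \eqref{eq:lift} is $216/671<1/3$.
\end{example}

\subsection{Two Messages}

For two messages we query each message separately, as in the refinement of \cite{oneshot}. We then compress the results with random matrices, following the generic combining step of \cite{sj3}.

\begin{proposition}\label{pro:refined}
If $M=2$, then $C\geq N/(N+\lceil r\rceil)$.
\end{proposition}
\begin{proof}
Set
\[ \ell=N^2,\quad u=KN,\quad b=\lfloor Kt/N\rfloor,\quad g=u+K\lceil r\rceil . \]
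Then $b\ell\leq tu$ and $K+t-b=\lceil r\rceil$. Also $\lceil r\rceil\leq N$, since $r=N-N(1-\kappa)(1-\tau)$.

Let $\bar\theta$ be the undesired index. Let the $Y_i^\theta$ be independent uniform $u\times\ell$ matrices, and let $Y_i^{\bar\theta}=\Lambda_iU(x_i)$ be $(u,\ell,b)$-twisted queries. Let $G_i^1,G_i^2$ be independent uniform $g\times u$ matrices. Server $i$ receives $(G_i^1Y_i^1\ \ G_i^2Y_i^2)$. By Lemma~\ref{lem:twist}, the distribution of any $T$ queries depends on $\theta$ by at most $O(1/q)$.

The answers are
\[ A_i=G_i^\theta Y_i^\theta f^\theta(x_i)+G_i^{\bar\theta}\Lambda_ih(x_i), \]
where $h=Uf^{\bar\theta}\in\F_q[x]^u$ has degree less than $\lceil r\rceil$. Since $K\ell=Nu$, Lemma~\ref{lem:deal} gives $u\times\ell$ matrices $E_i$ such that the $E_if^\theta(x_i)$ determine $f^\theta$. Since $u\lceil r\rceil=N(g-u)$, it also gives $(g-u)\times u$ matrices $E_i'$ such that the $E_i'h(x_i)$ determine $h$. For the choice
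\[ Y_i^\theta=E_i,\quad \Lambda_i=I,\quad G_i^\theta=\begin{pmatrix}I\\0\end{pmatrix},\quad G_i^{\bar\theta}=\begin{pmatrix}0\\E_i'\end{pmatrix}, \]
the map $(f^\theta,h)\mapsto A$ is injective. So it is injective with probability $1-O(1/q)$, and Remark~\ref{rem:round} applies. The rate is $K\ell/(Ng)=N/(N+\lceil r\rceil)$.
\end{proof}

\section{The Layering Lemma}\label{sec:layer}

In this section we develop the tool behind the upper bounds. The plan is to condition on the queries and answers of $T-1$ servers. Each of the other servers, taken alone, still learns nothing about $\theta$. However, the conditioned data no longer forms an MDS code. We show that arbitrary data behaves like a stack of MDS codes of different rates.

Fix an integer $J\geq1$ and let $p_j=j/J$. For a sequence $z=(z_0,\ldots,z_J)$ and $0\leq j<J$, define
\[ \Lop_j(z)=p_jz_j+\frac1J\sum_{k=j+1}^Jz_k . \]
The coefficients of $\Lop_j$ are non-negative and sum to $1$. If $z_J=0$, summation by parts gives
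\begin{equation}\label{eq:parts}
\Lop_j(z)=\sum_{k=j}^{J-1}p_k(z_k-z_{k+1}).
\end{equation}
All random variables below take finitely many values.

\begin{lemma}[The Layering Lemma]\label{lem:layer}
Let $\Gamma$ and $V=(V_1,\ldots,V_n)$ be jointly distributed. There are random variables $X_0=\Gamma,X_1,\ldots,X_J$, each determining the previous one and with $X_J$ determining $V$, that have the following properties.
\begin{enumerate}
\item[(a)] With $w_j=\frac1n\sum_iH(V_i\mid X_j)$,
\[ \frac1nH(V\mid\Gamma)\leq\frac1J\sum_{j=0}^{J-1}w_j . \]
\item[(b)] Let $Q$ be conditionally independent of $(V,X_J)$ given $\Gamma$. Let $B=(B_1,\ldots,B_n)$, where $B_i$ is a function of $(\Gamma,Q,V_i)$. With $\beta_j=\frac1n\sum_iH(B_i\mid X_j,Q)$,
\[ \frac1nH(B\mid X_j,Q)\geq\Lop_j(\beta),\qquad 0\leq j<J. \]
\end{enumerate}
\end{lemma}
\begin{proof}
Define
\[ \Phi_j(X)=H(V\mid X)-p_j\sum_{i=1}^nH(V_i\mid X). \]
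Given $X_{j-1}$, choose $X_j$ to maximize $\Phi_j$ among all variables that determine $X_{j-1}$. A maximizer exists. Indeed, for each value of $X_{j-1}$ we are writing the conditional law of $V$ as a mixture, so as to maximize the average of a continuous function on a simplex. By Carath\'eodory's theorem and compactness, a finite mixture attains the maximum. Since $\Phi_J\leq0$, we may take $X_J=(X_{J-1},V)$.

The inequality $\Phi_{j+1}(X_{j+1})\geq\Phi_{j+1}(X_j)$ reads
\[ H(V\mid X_j)-H(V\mid X_{j+1})\leq np_{j+1}(w_j-w_{j+1}). \]
Summing over $0\leq j<J$ gives (a).

For any further variable $Y$, the inequality $\Phi_j(X_j)\geq\Phi_j(X_j,Y)$ reads
\begin{equation}\label{eq:stable}
I(V;Y\mid X_j)\geq p_j\sum_{i=1}^nI(V_i;Y\mid X_j).
\end{equation}
This also holds for $j=0$, as $p_0=0$. Draw $X'$ from the conditional law of $X_{j+1}$ given $(X_j,Q,B)$, independently of $V$ given these variables. Apply \eqref{eq:stable} to $Y=(Q,X')$.

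We have $I(V;Q\mid X_j)=0$, and $B$ is a function of $(V,X_j,Q)$. So the left side of \eqref{eq:stable} equals
\[ I(B;X'\mid X_j,Q)=I(B;X_{j+1}\mid X_j,Q). \]
On the right side,
\begin{align*}
I(V_i;Y\mid X_j)&\geq I(B_i;X'\mid X_j,Q)\\
&=I(B_i;X_{j+1}\mid X_j,Q).
\end{align*}
Since $X_{j+1}$ determines $X_j$, we conclude that
\[ H(B\mid X_j,Q)-H(B\mid X_{j+1},Q)\geq np_j(\beta_j-\beta_{j+1}). \]
Both $H(B\mid X_J,Q)$ and $\beta_J$ are zero. Summing from $j$ to $J-1$ and using \eqref{eq:parts} gives (b).
\end{proof}

We call $d_k=w_k-w_{k+1}\geq0$ the \emph{thickness} of layer $k$. Part (b) with $B=V$ gives
\begin{equation}\label{eq:below}
\frac1nH(V\mid X_j)\geq\sum_{k\geq j}p_kd_k ,
\end{equation}
and part (a) can be written as
\begin{equation}\label{eq:above}
\frac1nH(V\mid\Gamma)\leq\sum_kp_kd_k+\frac{w_0}{J}.
\end{equation}

\begin{example}
Let $V$ be a direct sum of independent MDS codewords of length $n$ and various rates. Then we can let $X_j$ reveal the summands of rate less than $p_j$. The thickness $d_k$ is the storage per server taken by the summands of rate about $p_k$. Part (b) says that answers drawn from a layer of rate $p$ have joint entropy at least $pn$ times their average entropy.
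\end{example}

\begin{remark}
The chain $(X_j)$ is an entropic analogue of the Harder--Narasimhan filtration \cite{hn}, and \eqref{eq:stable} is an inequality of Brascamp--Lieb type \cite{bcct}. Choosing auxiliary variables through a concave envelope is a standard device \cite{nair}. The conditionally independent copy $X'$ goes back to Zhang and Yeung \cite{zy}.
\end{remark}

\section{The Capacity Theorems}\label{sec:converse}

In this section we apply the Layering Lemma to an arbitrary scheme and complete the proofs of Theorems \ref{teo:two} and \ref{teo:many}. Constants in $O(\cdot)$ depend only on $N$ and $M$.

\subsection{Layering a PIR Scheme}\label{sec:setup}

Fix a set $S$ of $t$ servers, and let $n=N-t\geq1$ be the number of servers outside $S$. We divide the messages into \emph{known} and \emph{unknown} ones. Let $\Gamma$ consist of $Q_S$, $A_S$ and the known messages. For $i\notin S$, let $V_i$ consist of the shares of the unknown messages on server $i$.

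By privacy, the joint law of $\Gamma$ and the messages does not depend on $\theta$. We may therefore apply Lemma~\ref{lem:layer} once, and generate $X_1,\ldots,X_J$ from $(\Gamma,V)$ by the same rule for every $\theta$, using fresh randomness. Then $Q$ is conditionally independent of the messages and of $X_J$ given $\Gamma$. So part (b) applies for every $\theta$.

For $i\notin S$, the set $S\cup\{i\}$ has $T$ elements. Hence the joint law of $(Q_i,A_i,X_J)$ and the messages does not depend on $\theta$ either. In particular,
\[ a_j=\frac1n\sum_{i\notin S}H(A_i\mid X_j,Q)=\frac1n\sum_{i\notin S}H(A_i\mid X_j,Q_i) \]
is the same for all $\theta$, and
\begin{equation}\label{eq:y}
w_j-a_j=\frac1n\sum_{i\notin S}H(V_i\mid A_i,Q_i,X_j).
\end{equation}
Finally, $(V,\Gamma,Q)$ determines $A$. Applying \eqref{eq:fano} with $\theta=m$ gives, for every message $m$,
\begin{equation}\label{eq:determined}
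H(W^m\mid V,\Gamma)\leq\varepsilon .
\end{equation}

\subsection{Two Messages}

\begin{proposition}\label{pro:interference}
Let $M=2$, and let $\mathcal I=H(A\mid Q,W^1)$ when $\theta=1$. Then $\mathcal I\geq Kr/N-O(\varepsilon)$.
\end{proposition}
\begin{proof}
Let $W^1$ be known and $W^2$ unknown, so that $V_i=W_i^2$ and $\sum_kd_k=w_0\leq1$. Put $y_j=w_j-a_j$. We use the two values of $\theta$ in turn.

First let $\theta=2$. By \eqref{eq:fano}, the answers from outside $S$ nearly determine $V$ given $(X_j,Q)$. Thus $na_j\geq H(V\mid X_j)-\varepsilon$, and \eqref{eq:below} gives
\begin{equation}\label{eq:c1}
y_j\leq\sum_{k\geq j}(1-p_k)d_k+\varepsilon .
\end{equation}
Also, $H(A\mid Q,W^1)\geq K-\varepsilon$. By Han's inequality, $H(A_S\mid Q_S,W^1)$ averages at least $t\kappa-\varepsilon$ over the sets $S$, and $H(A_i\mid Q_i,W^1)$ averages at least $\kappa-\varepsilon$ over the servers. Now
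\[ H(V\mid\Gamma)\leq H(W^2\mid\Gamma)=K-H(A_S\mid Q_S,W^1), \]
and $K-t\kappa=n\kappa$. Moreover,
\[ H(V_i\mid A_i,Q_i,X_j)\leq1-H(A_i\mid Q_i,W^1). \]
So \eqref{eq:below} and \eqref{eq:y} give, on average over $S$,
\begin{equation}\label{eq:c2}
\sum_kp_kd_k\leq\kappa+\varepsilon,\qquad y_j\leq1-\kappa+\varepsilon .
\end{equation}

Next let $\theta=1$. Since $A$ is a function of the queries and the messages,
\begin{align*}
K-\mathcal I&=H(W^2\mid A,Q,W^1)\\
&=H(W^2\mid\Gamma)-H\big((A_i)_{i\notin S}\mid\Gamma,Q\big).
\end{align*}
Bound the first term by \eqref{eq:determined} and part (a). Bound the second by part (b) with $B_i=A_i$ and $j=0$. This gives
\begin{equation}\label{eq:c3}
\frac{K-\mathcal I}{n}\leq\frac1J\sum_{j=1}^{J-1}y_j+\frac1J+\varepsilon .
\end{equation}

These inequalities are linear in $d_k$ and $y_j$, so from now on we replace both by their averages over $S$. Take $J$ to be a multiple of $N$. We claim that
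\begin{equation}\label{eq:claim}
\frac1J\sum_{j=1}^{J-1}y_j\leq\kappa(1-\kappa)+O(\varepsilon).
\end{equation}

Suppose $\kappa\leq1/2$. By \eqref{eq:c1}, the left side is at most $\sum_kp_k(1-p_k)d_k+\varepsilon$. We have $p(1-p)\leq\kappa^2+(1-2\kappa)p$ for every $p$. With \eqref{eq:c2} and $\sum_kd_k\leq1$, the left side is at most $\kappa^2+(1-2\kappa)\kappa+O(\varepsilon)$, as claimed.

Suppose $\kappa>1/2$. By \eqref{eq:c2}, the terms with $p_j\leq2\kappa-1$ contribute at most $(2\kappa-1)(1-\kappa)+\varepsilon$. By \eqref{eq:c1}, the others contribute at most
\[ \sum_{k:\,p_k>2\kappa-1}(p_k-2\kappa+1)(1-p_k)d_k+\varepsilon\leq(1-\kappa)^2+\varepsilon . \]
The two contributions add up to the bound in \eqref{eq:claim}.

Insert \eqref{eq:claim} in \eqref{eq:c3} and let $J\to\infty$. We obtain $\mathcal I\geq K-n\kappa(1-\kappa)-O(\varepsilon)$. Finally,
\[ K-n\kappa(1-\kappa)=K\big(1-(1-\tau)(1-\kappa)\big)=Kr/N . \qedhere \]
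\end{proof}

\begin{restate}[Two Messages]
If $M=2$, then
\[ \frac{N}{N+\lceil r\rceil}\leq C\leq\frac{N}{N+r}. \]
\end{restate}
\begin{proof}
The lower bound is Proposition~\ref{pro:refined}. For the upper bound, take a scheme of rate $R$ and let $\theta=1$. Then
\[ \frac KR\geq H(A\mid Q)=I(A;W^1\mid Q)+\mathcal I\geq K+\frac{Kr}{N}-O(\varepsilon). \]
Let $\varepsilon\to0$.
\end{proof}

\subsection{Any Number of Messages}

The function
\[ \psi(p)=\frac{p}{M-(M-1)p} \]
is increasing and convex on $(-\infty,1]$. The next proposition says that each server must, on average, return at least a fraction $\psi(p)$ of a layer of rate $p$.

\begin{proposition}\label{pro:fraction}
Let all messages be unknown, so that $V_i=D_i$. Then $a_0\geq\sum_k\psi(p_k)d_k-M\varepsilon$.
\end{proposition}
\begin{proof}
When $\theta$ is desired, apply part (b) to $B_i=(A_i,W_i^\theta)$. By \eqref{eq:fano}, $H(B\mid X_j,Q)\leq na_j+\varepsilon$. Hence $a_j+\varepsilon\geq\Lop_j(\beta^\theta)$, where
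\[ \beta_j^\theta=a_j+\frac1n\sum_{i\notin S}H(W_i^\theta\mid A_i,Q_i,X_j). \]
The joint law of $(D_i,A_i,Q_i,X_j)$ does not depend on the desired index. So subadditivity and \eqref{eq:y} show that the average of $\beta_j^\theta$ over $\theta$ is at least $a_j+(w_j-a_j)/M$. With $\lambda=1-1/M$, we get
\begin{equation}\label{eq:super}
a_j+\varepsilon\geq\Lop_j(\lambda a+w/M),\qquad 0\leq j<J .
\end{equation}

Let $\bar a_j=\sum_{k\geq j}\psi(p_k)d_k$, with $\bar a_J=0$. From $\psi(p)=p(\lambda\psi(p)+1/M)$ and \eqref{eq:parts},
\begin{equation}\label{eq:exact}
\bar a_j=\Lop_j(\lambda\bar a+w/M).
\end{equation}
Let $\delta$ be the maximum of $\bar a_j-a_j$ over $0\leq j\leq J$. If $\delta>0$, it is attained at some $j<J$. Subtract \eqref{eq:super} from \eqref{eq:exact} at that $j$. Since $\Lop_j$ is a weighted average, $\delta-\varepsilon\leq\lambda\delta$. In all cases $\delta\leq M\varepsilon$.
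\end{proof}

\begin{restate}[Any Number of Messages]
For every $M\geq2$,
\[ \rho\Big(\gamma-\frac1N\Big)\leq C\leq\rho\Big(\gamma+\frac{\kappa+\tau}{M}\Big). \]
\end{restate}
\begin{proof}
The function $z\mapsto z-\kappa\tau/(Mz)$ is increasing for $z>0$, and $\rho$ is its inverse.

For the lower bound, let $R=\rho(\gamma-1/N)$. If $R\leq1/M$, download everything from $K$ servers. Otherwise let $b=\lfloor N\kappa\tau/(MR)\rfloor\leq t$. Then
\[ \gamma+\frac bN\geq\gamma-\frac1N+\frac{\kappa\tau}{MR}=R, \]
and $N\kappa\tau/(b(M-1))\geq R$ if $b>0$. Proposition~\ref{pro:oneshot} gives $C\geq R$.

For the upper bound, take a scheme of rate $R$ and put $\alpha=\kappa/(MR)$. The average download per server is $M\alpha$. So, on average over $S$, we have $a_0\leq M\alpha$ and $H(A_S\mid Q_S)\leq tM\alpha$. By \eqref{eq:determined},
\[ H(V\mid\Gamma)\geq MK-H(A_S\mid Q_S)-M\varepsilon . \]
Replace the $d_k$ by their averages over $S$. They sum to at most $M$, and \eqref{eq:above} gives
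\[ \frac1M\sum_kp_kd_k\geq\bar p-\varepsilon-\frac1J,\qquad \bar p=\frac{\kappa-\tau\alpha}{1-\tau}. \]
Apply Jensen's inequality in Proposition~\ref{pro:fraction} with weights $d_k/M$, placing any missing weight at $p=0$, where $\psi$ vanishes. We get $\alpha\geq\psi(\bar p-\varepsilon-1/J)-\varepsilon$, and the argument of $\psi$ is at most $1$.

Now let $J\to\infty$, $\varepsilon\to0$ and $R\to C$. Then $\bar p\leq1$ and $\alpha\geq\psi(\bar p)$, that is, $M\alpha(1-\bar p)\geq\bar p(1-\alpha)$. Multiplying by $1-\tau$ gives
\[ M\alpha(\gamma+\tau\alpha)\geq(\kappa-\tau\alpha)(1-\alpha)\geq\kappa-(\kappa+\tau)\alpha . \]
Substitute $\alpha=\kappa/(MC)$ and divide by $\kappa/C$ to obtain
\[ C-\frac{\kappa\tau}{MC}\leq\gamma+\frac{\kappa+\tau}{M}. \]
This is the upper bound. The last assertion of Theorem~\ref{teo:many} follows because $\rho$ is $1$-Lipschitz.
\end{proof}

\section{Comparisons and Extensions}

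\subsection{Known Schemes}

For $(N,K,T)=(4,2,3)$, Theorem~\ref{teo:two} gives $C=4/7$. For $(4,2,2)$ it gives $C\leq8/13$. Both values were found in \cite{sj3}.

For $M=T=2$, the rate achieved in \cite{stxz} equals $N/(N+r')$ with $r'=K+(N-K)/(N-1)$. For $1<K<N$ this is better than Proposition~\ref{pro:refined}. Our upper bound has $r=K+(N-K)/N$. So that scheme is within $1/N^2$ of the capacity, even when nonlinear schemes and other storage codes are allowed.

The lifted rate is $R_{\mathrm{lift}}=\gamma/(1-(1-\gamma)^M)$. Since $(1-\gamma)^M\leq1/(1+M\gamma)$, it is at most $\gamma+1/M$. When $K+T=N$ we have $\gamma=1/N$, and Theorem~\ref{teo:many} gives
\[ \sqrt{\frac{\kappa\tau}{M}}\leq C\leq\sqrt{\frac{\kappa\tau}{M}}+\frac1N+\frac1M . \]
For $K=T=N/2$ and $M=N$, the capacity is asymptotic to $1/(2\sqrt N)$, while $R_{\mathrm{lift}}\leq2/N$.

\subsection{Three Regimes}

Fix $\kappa,\tau\in(0,1)$, and let $M,N\to\infty$ with $M=o(N)$. Expanding the two bounds of Theorem~\ref{teo:many} gives
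\[ C=\begin{cases}
\gamma+\Theta(1/M) & \text{if }\gamma>0,\\[2pt]
(1+o(1))\sqrt{\kappa\tau/M} & \text{if }\gamma=0,\\[2pt]
(1+o(1))\,\kappa\tau/(|\gamma|M) & \text{if }\gamma<0.
\end{cases} \]
The capacity of a large system thus has a phase transition at $\kappa+\tau=1$. In the first regime it approaches $\gamma$ like $1/M$, whereas \eqref{eq:lift} does so exponentially fast.

\subsection{Several Messages at Once}

Suppose the user wants a set of $P$ messages, which must remain hidden from any $T$ servers. The rate is $PL$ divided by the download. For $P\geq M/2$, the capacity $C_P$ was known when $K=1$ or $T=1$ \cite{bumulti,zg2}.

\begin{restate}[Several Messages at Once]
If $M/2\leq P<M$, then
\[ \frac{PN}{PN+(M-P)\lceil r\rceil}\leq C_P\leq\frac{PN}{PN+(M-P)r}. \]
\end{restate}
\begin{proof}
For the lower bound, use the scheme of Proposition~\ref{pro:refined} with one pair $(Y_i^m,G_i^m)$ per message and $g=Pu+(M-P)K\lceil r\rceil$. Desired messages get uniform $Y_i^m$, and undesired messages get independent twisted queries. Giving each message its own block of rows exhibits an injective choice, as before. Remark~\ref{rem:round} applies, with Lemma~\ref{lem:round} indexed by the $\binom MP$ demands.

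For the upper bound, fix a demand. Call the tuple of desired messages $W^1$ and the tuple of undesired messages $W^2$. Since $P\geq M-P$, some second demand contains all of $W^2$. The proof of Proposition~\ref{pro:interference} used only privacy between two demands and three further facts: $W^1$ is independent of $W^2$, the second demand decodes $W^2$, and each share of $W^2$ has at most a $1/K$ fraction of its size. All of these hold here. So the answers to the first demand have entropy at least $(M-P)L(r/N-o(1))$ symbols given $Q$ and $W^1$. They also carry $PL(1-o(1))$ symbols of information about $W^1$. Adding the two gives the bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol. 45, 1998.
\bibitem{sj1} H. Sun and S. A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
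\bibitem{sj2} H. Sun and S. A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{bu} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from coded databases,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{taj} R. Tajeddine, O. W. Gnilke, and S. El Rouayheb, ``Private information retrieval from MDS coded data in distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{fghk} R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol. 1, 2017.
\bibitem{zg1} Y. Zhang and G. Ge, ``A general private information retrieval scheme for MDS coded databases with colluding servers,'' arXiv:1704.06785.
\bibitem{oneshot} R. G. L. D'Oliveira and S. El Rouayheb, ``One-shot PIR: Refinement and lifting,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, 2020.
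\bibitem{holz} L. Holzbaur, R. Freij-Hollanti, J. Li, and C. Hollanti, ``Towards the capacity of private information retrieval from coded and colluding servers,'' arXiv:1903.12552.
\bibitem{sz} R. Sun and Y. Zhang, ``The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers,'' arXiv:2610.37412.
\bibitem{sj3} H. Sun and S. A. Jafar, ``Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{stxz} R. Sun, R. Tao, J. Xu, and Y. Zhang, ``A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond,'' arXiv:2603.10769.
\bibitem{ct} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{agm} N. Alon, O. Goldreich, and Y. Mansour, ``Almost $k$-wise independence versus $k$-wise independence,'' \emph{Inf. Process. Lett.}, vol. 88, 2003.
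\bibitem{bw} A. Bogdanov and C. Williamson, ``Approximate bounded indistinguishability,'' in \emph{Proc. ICALP}, 2017.
\bibitem{hn} G. Harder and M. S. Narasimhan, ``On the cohomology groups of moduli spaces of vector bundles on curves,'' \emph{Math. Ann.}, vol. 212, 1975.
\bibitem{bcct} J. Bennett, A. Carbery, M. Christ, and T. Tao, ``The Brascamp--Lieb inequalities: Finiteness, structure and extremals,'' \emph{Geom. Funct. Anal.}, vol. 17, 2008.
\bibitem{nair} C. Nair, ``Upper concave envelopes and auxiliary random variables,'' \emph{Int. J. Adv. Eng. Sci. Appl. Math.}, vol. 5, 2013.
\bibitem{zy} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{bumulti} K. Banawan and S. Ulukus, ``Multi-message private information retrieval: Capacity results and near-optimal schemes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
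\bibitem{zg2} Y. Zhang and G. Ge, ``Private information retrieval from MDS coded databases with colluding servers under several variant models,'' arXiv:1705.03186.
\end{thebibliography}

\end{document}
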